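\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{construction}[proposition]{Construction}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\MIw}{\mathscr{M}_{\mathrm{Iw}}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
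\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\Tate}{\mathrm{Tate}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CycSp}{\mathrm{CycSp}}
\newcommand{\CycSyn}{\mathrm{CycSyn}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\pser}{\llbracket q-1\rrbracket}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}

\title{Coleman Isomorphisms in $\THH$ via Weight Gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Singhal has computed, as a cyclotomic synthetic spectrum, the limit along transfers of motivically filtered $\THH$ in the cyclotomic tower over a proper regular $p$-adic formal scheme. We give a short proof of this theorem, including the Frobenius, the Galois action and the functoriality. The weight grading on $\THH$ of group algebras reduces the unfiltered statement to a calculation in the homology of a circle, and a degree estimate lifts it uniquely to motivic filtrations. The proof needs no description of $\THH(\Z_p[\zeta_{p^n}])$, no chromatic homotopy theory and no prismatic crystals.
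\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $p$ be a prime. It is assumed odd in \cite{Sin}, but we will not need this.

\subsection{Statement of Main Results}

Coleman \cite{Col} showed that a norm compatible sequence of units in the rings $\Z_p[\zeta_{p^n}]$ is interpolated by a unique power series. This identifies $\varprojlim_n\Z_p[\zeta_{p^n}]^\times$ with the units of $\Z_p\pser$ fixed by a norm operator. The main theorem of Singhal's paper \cite{Sin} is a version of this for topological Hochschild homology. It gives formulas for prismatic and syntomic cohomology in the cyclotomic tower, and the $p$-completion of Coleman's isomorphism is the case of a point in motivic weight one. Our purpose is to give a simpler proof of it.

A formal scheme is called \emph{regular} over $\Z_p[\zeta_p]$ if its structure map is a local complete intersection. For a proper formal scheme this holds, in particular, if the local rings are regular.

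\begin{mainthm}[Singhal]\label{thm:main}
Let $X$ be a proper regular $p$-adic formal scheme over $\Z_p[\zeta_p]$, with base change $X_n$ to $\Z_p[\zeta_{p^n}]$. There is a $(1+p\Z_p)$-equivariant equivalence
\[
\varprojlim_n\Fil^{\ge *}_\mot\THH(X_n)\simeq
\Fil_\mot^{\ge *-1}\THH(X/\bS\pser)\otimes_{\bS_\ev\pser^\Tate}F^{\ge *}\MIw(1)[1]
\]
of $\Fil_\mot^{\ge *}\THH(X)$-modules in $p$-complete cyclotomic synthetic spectra. The notation is as follows.
\begin{itemize}
\item The limit is taken along transfers, and $q$ acts on $X$ as $\zeta_p$.
\item $\bS_\ev\pser^\Tate=\varprojlim_k\bS_\ev[\Z/p^k]$ has trivial circle action and Frobenius $q\mapsto q^p$. An element $\gamma\in 1+p\Z_p$ acts by $q\mapsto q^\gamma$.
\item $F^{\ge *}\MIw=\varprojlim_\tau\bS_\ev\pser$, where $\tau(q^i)$ is $q^{i/p}$ if $p\mid i$ and is zero otherwise. The scalar $q$ acts on the $n$th term as $q^{p^{n-1}}$, the circle acts trivially, and the Frobenius is the shift $(f_n)\mapsto(f_{n+1})$.
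\item $(1)$ is the Tate twist, recalled in Remark~\ref{rmk:twist}.
\end{itemize}
The equivalence is contravariantly functorial in $X$. It also commutes with transfers along finite locally free regular maps and with Gysin maps of regular closed immersions.
\end{mainthm}

\subsection{Transfer Maps}

To form the limit in Theorem~\ref{thm:main}, one has to lift the transfers to motivic filtrations. In \cite{Sin} this is done with Tang's Gysin maps \cite{Tan}. In the cyclotomic tower the lift exists and is unique for degree reasons.

\begin{mainthm}\label{thm:transfer}
The transfer $\THH(\Z_p[\zeta_{p^{n+1}}])\to\THH(\Z_p[\zeta_{p^n}])$ has a contractible space of lifts to a map of filtered $\Fil^{\ge *}_\mot\THH(\Z_p[\zeta_p])$-modules. The same holds for lifts to a map of modules in cyclotomic synthetic spectra, with or without Galois equivariance.
\end{mainthm}

A K\"unneth formula then produces the transfers for all $X$. It also shows that any linear lifts compatible with base change, such as those of \cite{Sin}, agree with ours.

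\subsection{Idea of Proof of Theorem~\ref{thm:main}}

As in \cite{Sin}, we view the cyclotomic tower as a base change of the group algebras of $G_n=p^{1-n}\Z_p$. The proof there goes on to describe each transfer by Adams operations, using the Devalapurkar--Raksit calculation of $\THH(\Z_p[\zeta_{p^n}])$ and Schlichtkrull's transfer formula. A theorem of Z.~Liu on prismatic crystals shows that one term disappears in the limit. The description does not respect Frobenius, which is recovered using $K(1)$-local ambidexterity and an $S^1$-nilpotence calculation.

We take the limit before changing base, and we take it one weight at a time. The spectrum $\THH(\bS[G_n])$ is graded by $G_n$, and each weight is $p$-adically the suspension spectrum of a circle. By the projection formula, the transfer is $p$ on the $0$-cell and $1$ on the $1$-cell. So the weightwise limit has a single $1$-cell in each weight $a\in\Q_p$, and it is free of rank one over $\bS[\Q_p]$. This module structure determines the circle action, the Galois action and the Frobenius. The shift appears because Frobenius multiplies weights by $p$, and so carries $G_{n+1}$ onto $G_n$.

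After base change we have a comparison map without filtrations. The degree estimate behind Theorem~\ref{thm:transfer} lifts it, with all of its structure, to a filtered map. None of the five ingredients of the original proof listed above is used.

\subsection{Summary of Sections}

Section~\ref{sec:prelim} recalls the foundations and proves the K\"unneth formula. Section~\ref{sec:transfer} contains the degree estimate and Theorem~\ref{thm:transfer}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:tower}. We do not reprove the results of \cite{Sin} on traces of $F$-gauges, on de Rham cohomology, or on the explicit form of the transfer at finite level.

\subsection*{Notation}

\begin{enumerate}
\item Spectra, tensor products and colimits are implicitly $p$-completed, so $\bS$ is the $p$-complete sphere. We write $\Sp_{\ge m}$ and $\Sp_{\le m}$ for spectra with homotopy in degrees $\ge m$ and $\le m$.
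\item $O_n=\Z_p[\zeta_{p^n}]$, with $\zeta_{p^{n+1}}^p=\zeta_{p^n}$. We put $O=O_1$ and $\Gamma=1+p\Z_p$, and $R_n=R\otimes_OO_n$ for an $O$-algebra $R$.
\item $G_n=p^{1-n}\Z_p$ and $G_\infty=\Q_p$ are regarded as \emph{discrete} groups, on which $\Gamma$ acts by multiplication. For $1\le n\le\infty$ we put
\[\Lambda_n=\bS[G_n],\qquad H_n=\THH(\Lambda_n).\]
The class of $a\in G_n$ in $\pi_0\Lambda_n$ is written $q^a$. We also put $\hL=\bS\pser=\varprojlim_k\bS[G_1/p^k]$ and $\hL_n=\hL\otimes_{\Lambda_1}\Lambda_n$.
\item A filtered spectrum $N$ has stages $F^iN$, graded pieces $\gr^iN$ and underlying spectrum $|N|$. Its shift $N\sh{k}$ has $F^i(N\sh k)=F^{i-k}N$.
\item ``Quasi-syntomic'' and ``QRSP'' (quasi-regular semiperfectoid) have the meaning of \cite[Section 4]{BMS}. Formal schemes are quasi-compact and quasi-separated.
\end{enumerate}

\subsection*{Acknowledgements}

No result of \cite{Sin} is used in the proofs, but several ideas come from there: the base change from group algebras, the shift description of Frobenius, and the use of almost perfect modules to move a tensor product past the limit, which is credited there to Schlank. Section~\ref{sec:transfer} was suggested by the fact that certain motivic filtrations are of the form $\tau_{\ge 2*-1}$ \cite{Mor,Sin}. The calculation in Proposition~\ref{prop:graded} is a form of the classical fact that the limit of the orbits $E_{hC_{p^n}}$ along transfers is $p$-adically $E_{hS^1}[1]$, which goes back to B\"okstedt--Hsiang--Madsen \cite{BHM}. The transfer for group algebras was determined in full by Schlichtkrull \cite{Sch}. Comparisons of absolute and relative $\THH$ like Lemma~\ref{lem:cells} are familiar from \cite{KN,LW,AMMN}.

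\section{Preliminaries}\label{sec:prelim}

\subsection{Cyclotomic Spectra and $\THH$}\label{sec:cyc}

We use the $p$-typical cyclotomic spectra of \cite{NS}. The following lemma is standard.

\begin{lemma}\label{lem:limits}
Limits of uniformly bounded below towers commute with $(-)^{tC_p}$. They also commute with $P\otimes_B-$ if $P$ is an almost perfect module over a connective ring $B$.
\end{lemma}
\begin{proof}
Homotopy fixed points commute with all limits, so consider $(-)_{hC_p}$ and $P\otimes_B-$. Both $BC_p$ and $P$ have cell structures with finite skeleta, and the claim holds for each skeleton. The remaining terms become arbitrarily highly connective, since a sequential limit lowers connectivity by at most one.
\end{proof}

Over the Noetherian rings $\bS$ and $\hL$, a bounded below module with finitely generated homotopy groups is almost perfect \cite[Proposition 7.2.4.17]{HA}. For example, the lemma applies to $\F_p\otimes-$.

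A \emph{graded cyclotomic spectrum} is a family $(E_a)_{a\in\Q_p}$ of spectra with circle action, together with equivariant maps $E_a\to E_{pa}^{tC_p}$. These form a presentably symmetric monoidal category under Day convolution. The cyclic bar construction makes $\THH$ a symmetric monoidal functor from graded $E_1$-rings to this category. It is natural in the grading group, and the direct sum over all weights recovers the usual cyclotomic spectrum. See \cite[Appendix A]{AMMN} for the construction and \cite{RSS} for gradings by any commutative monoid. We write $\cG$ for the category of graded cyclotomic spectra with an action of $\Gamma$ covering its action on the weights.

Let $B\to C$ be a map of $E_\infty$-rings with $C$ finite free over $B$. The transfer $\tr\colon\THH(C)\to\THH(B)$ is induced by restriction of scalars. Equivalently, it is the first component of
\[
\THH(C)\oplus\THH(B)\simeq\THH(C\times B)\longrightarrow\THH(\End_B(C\oplus B))
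\]
followed by the inverse of the second component, which is an equivalence by Morita invariance. This description involves only maps of $B$-algebras. It shows that the transfer is a map of cyclotomic $\THH(B)$-modules, natural in automorphisms of $B\to C$ and compatible with base change. It also applies as written to graded rings. On $\pi_0$ we have $\tr(1)=\operatorname{rank}_BC$.

\subsection{$\THH$ of Group Algebras}\label{sec:groups}

Give $q^a$ weight $a$. Then $H_n$ is an $E_\infty$-ring in $\cG$, and $\tr\colon H_{n+1}\to H_n$ is a map of $H_n$-modules in $\cG$. The description of $H_n$ as the suspension spectrum of the free loop space of $BG_n$ \cite[Section IV.3]{NS} gives the following.
\begin{itemize}
\item As a graded $E_\infty$-ring, $H_n\simeq\Lambda_n\otimes\bS[BG_n]$.
\item The part of weight zero is the cyclotomic spectrum $\bS[BG_n]^\triv$.
\item The augmentation $H_n\to\Lambda_n$ is a ring map in $\cG$. Here $\Lambda_n$ has trivial circle action, and its Frobenius is $q^a\mapsto q^{pa}$ followed by the canonical map to the Tate construction.
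\end{itemize}
For finite $n$ the space $BG_n$ is $p$-adically a circle. The space $BG_\infty$ is $p$-adically a point, so $H_\infty\simeq\Lambda_\infty$.

Map $\Lambda_n$ to $O_n$ by $q^{p^{1-n}}\mapsto\zeta_{p^n}$. Since $O_n=O[x]/(x^{p^{n-1}}-\zeta_p)$, we have $O_n\simeq O\otimes_{\Lambda_1}\Lambda_n$. Hence
\begin{equation}\label{eq:basechange}
\THH(O_n)\simeq\THH(O)\otimes_{H_1}H_n,
\end{equation}
compatibly with the cyclotomic structure, the action of $\Gamma$ and the transfers.

The map $\F_p[G_1]\to\F_p\pser$ has vanishing cotangent complex, because the cotangent complex of each ring over $\F_p$ is free on $d\log q$. Thus $\THH(\hL/\Lambda_1)\to\hL$ is an equivalence after tensoring with $\F_p$, and so it is an equivalence. It follows that $\THH(R/\Lambda_1)\simeq\THH(R/\hL)$ for every $O$-algebra $R$. We identify the two, and set
\[K=\THH(O/\hL)\simeq\THH(O)\otimes_{H_1}\Lambda_1.\]

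Let $M=\varprojlim_n\hL_n$, where the $\hL$-linear projection $\hL_{n+1}\to\hL_n$ fixes $q^a$ for $a\in G_n$ and kills the other $q^a$. Give $M$ the trivial circle action and the Frobenius induced by the maps $\hL_{n+1}\to\hL_n$, $q^a\mapsto q^{pa}$. Under the identifications $\hL_n\simeq\hL$, $q^a\mapsto q^{p^{n-1}a}$, the projections become $\tau$ and the Frobenius becomes the shift. Each $F^i\bS_\ev$ is connective with finitely generated homotopy groups, so Lemma~\ref{lem:limits} gives
\begin{equation}\label{eq:MIw}
\bS_\ev\pser^\Tate\simeq\bS_\ev\otimes\hL,\qquad F^{\ge *}\MIw\simeq\bS_\ev\otimes M.
\end{equation}

\begin{remark}\label{rmk:twist}
Define the sphere $\bS(1)$ with $\Gamma$-action by $\bS(1)[1]=\Sigma^\infty BG_1$. The Tate twist is the tensor product with $\bS(1)^\triv$. In \cite{Sin} the twist of an equivariant $\ku_p$-module $N$ is defined by $N(1)[2]=\tau_{\ge2}\ku_p\otimes_{\ku_p}N$. The two agree, since the $\Gamma$-equivariant map $\bS(1)[2]\to\Sigma^\infty B^2\Z_p\to\ku_p$ represents the Bott class.
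\end{remark}

\subsection{Cyclotomic Synthetic Spectra}\label{sec:syn}

We recall the definitions of \cite[Sections 2 and 3]{AR}. Let $F_\ev$ be the $p$-complete even filtration of \cite{HRW}. Synthetic spectra are filtered modules over $\bS_\ev=F_\ev\bS$. A synthetic circle action is a module structure over the Hopf algebra $\T_\ev=F_\ev\bS[S^1]$, whose underlying synthetic spectrum is
\begin{equation}\label{eq:circle}
\T_\ev\simeq\bS_\ev\oplus\bS_\ev\sh1[1].
\end{equation}
Let $\T_\ev'$ be $\T_\ev$, regarded as a module over itself through the $p$th power map. The Tate construction $N^{tC_{p,\ev}}$ is the cofibre of a norm map
\[
N_{hC_{p,\ev}}=\T'_\ev\otimes_{\T_\ev}N\longrightarrow\Hom_{\T_\ev}(\T'_\ev,N)=N^{hC_{p,\ev}}.
\]
An object of $\CycSyn$ is a $\T_\ev$-module $N$ with an equivariant map $N\to N^{tC_{p,\ev}}$. For constant filtrations these notions reduce to the usual ones.

The skeleta of the bar resolution, together with \eqref{eq:circle}, give every $\T_\ev$-module $V$ an exhaustive increasing filtration whose subquotients are the free modules
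\begin{equation}\label{eq:bar}
\T_\ev\otimes V\sh k[2k],\qquad k\ge0.
\end{equation}
We call it the \emph{bar filtration}. Taking $V=\T'_\ev$, we see that $N_{hC_{p,\ev}}$ has an exhaustive filtration, and $N^{hC_{p,\ev}}$ is the limit of a tower, with respective layers
\begin{equation}\label{eq:layers}
N\sh k[2k]\oplus N\sh{k+1}[2k+1]\qquad\text{and}\qquad N\sh{-k}[-2k]\oplus N\sh{-k-1}[-2k-1].
\end{equation}

Call a filtered spectrum $N$ \emph{tame} if $\gr^iN=0$ for $i<0$ and, for some $d$, we have $F^iN\in\Sp_{\ge i-d}$ for all $i\ge0$. A tame object is complete and has $|N|=F^0N$. Tameness is preserved by finite limits, and by tensor products over a ring which is tame with $d=0$. By \eqref{eq:layers} and the proof of Lemma~\ref{lem:limits}, $(-)^{tC_{p,\ev}}$ commutes with limits of towers which are tame with a common $d$. Such limits in $\CycSyn$ are therefore computed in filtered spectra.

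\subsection{Motivic Filtrations}

For a quasi-syntomic ring $R$, and for a quasi-syntomic $O_n$-algebra $R$ respectively, the motivic filtrations are
\[\cF(R)=F_\ev\THH(R),\qquad\cF(R/\Lambda_n)=F_\ev\THH(R/\Lambda_n).\]
We use the following foundational facts; see \cite[Sections 7 and 11]{BMS}, \cite[Section 5]{HRW}, \cite[Remark 2.13 and Section 3]{AR} and \cite[Appendix A]{Wag}.
\begin{itemize}
\item Both are quasi-syntomic sheaves and are functorially $E_\infty$-rings in $\CycSyn$. They extend to quasi-syntomic formal schemes by Zariski descent.
\item If $R$ is QRSP, both underlying rings are even, with homotopy groups of bounded $p$-power torsion. On any such ring $F_\ev$ is the double-speed Postnikov filtration $\tau_{\ge2*}$.
\item Both filtrations are complete and exhaustive, and $\gr^i$ has homotopy in degrees $[i,2i]$.
\end{itemize}
Thus $\cF(R)$ is tame with $d=0$. For a formal scheme $X$ over $O$, the $\cF(X_n)$ are tame with a common $d$. We write $\cF(-/\hL)$ for $\cF(-/\Lambda_1)$, and put
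\[\cA=\cF(O).\]

Let $\T_n=F_\ev\bS[BG_n]$. This ring is a copy of $\T_\ev$, so its modules have bar filtrations. It maps to $\cF(R)$ for every $O_n$-algebra $R$. The next lemma ignores the circle action and the Frobenius.

\begin{lemma}\label{lem:cells}
Let $R$ be quasi-syntomic.
\begin{enumerate}
\item If $R$ is an $O_n$-algebra, then $\cF(R)\otimes_{\T_n}\bS_\ev\to\cF(R/\Lambda_n)$ is an equivalence.
\item If $R$ is an $O$-algebra, then multiplication by the elements $q^a$, for $a$ in a set of representatives of $G_n/G_1$, gives an equivalence of $\cF(R)$-modules
\[\bigoplus_a\cF(R)\otimes_{\T_1}\T_n\longrightarrow\cF(R_n).\]
\end{enumerate}
\end{lemma}
\begin{proof}
All terms are tame, so equivalences can be checked on graded pieces.

(1) By the bar filtration of $\bS_\ev$, the $i$th graded piece of the source has a natural finite filtration with subquotients $\gr^{i-k}\cF(R)[2k]$, $0\le k\le i$. So it is a quasi-syntomic sheaf, and we may assume that $R$ is QRSP. Each subquotient is then concentrated in degree $2i$. Hence the source, like the target, is the double-speed Postnikov filtration of its underlying spectrum. On underlying spectra the map is an equivalence because $\Lambda_n\simeq H_n\otimes_{\bS[BG_n]}\bS$.

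(2) The functor $-\otimes_{\T_n}\bS_\ev$ is conservative on tame modules, since by the bar filtration it does not change the lowest nonzero graded piece. By (1), it takes our map to
\[\bigoplus_a\cF(R/\Lambda_1)\,q^a\longrightarrow\cF(R_n/\Lambda_n).\]
This is an equivalence on underlying spectra, as $\THH(R_n/\Lambda_n)\simeq\THH(R/\Lambda_1)\otimes_{\Lambda_1}\Lambda_n$. For $R$ QRSP, the same formula shows that both rings are even with bounded torsion, so both filtrations are $\tau_{\ge2*}$. The general case follows by descent in $R$.
\end{proof}

\begin{corollary}\label{cor:kunneth}
For a quasi-syntomic formal scheme $X$ over $O$, the natural $\Gamma$-equivariant maps of $E_\infty$-rings in $\CycSyn$
\[
\cF(X)\otimes_\cA\cF(O_n)\to\cF(X_n),\qquad\cF(X)\otimes_\cA\cF(O/\hL)\to\cF(X/\hL)
\]
are equivalences.
\end{corollary}
\begin{proof}
For $X=\Spf R$, compare Lemma~\ref{lem:cells} for $R$ and for $O$. In general, both sides are finite limits of their values on affine opens.
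\end{proof}

Properness enters only through the next lemma.

\begin{lemma}\label{lem:finite}
If $X$ is proper and regular over $O$, then each $\gr^i\cF(X/\hL)$ is almost perfect over $\hL$.
\end{lemma}
\begin{proof}
We argue as in \cite[Sections 7 and 11]{BMS}. Base change along $q\mapsto1$ gives $K/(\zeta_p-1)\simeq\THH(\F_p)$. By B\"okstedt periodicity and completeness, $\pi_*K=O[u]$ with $u$ in degree $2$. Hence $\THH(R/\hL)/u\simeq\HH(R/O)$ for every $O$-algebra $R$. If $R$ is QRSP and quasi-syntomic over $X$, then $\HH(R/O)$ is even with $\pi_{2i}=\bigwedge^i\mathbb L_{R/O}[-i]$ \cite[Lemma 5.14]{BMS}. Taking $\pi_{2i}$ and using flat descent for $\bigwedge^i\mathbb L$ \cite[Theorem 3.1]{BMS}, we get cofibre sequences
\[
\gr^{i-1}\cF(X/\hL)[2]\longrightarrow\gr^i\cF(X/\hL)\longrightarrow\mathrm R\Gamma\bigl(X,\textstyle\bigwedge^i\mathbb L_{X/O}\bigr)[i].
\]
The last term is a perfect $\Z_p$-complex, since $\mathbb L_{X/O}$ is perfect and $X$ is proper. By induction, the middle term is bounded and has finitely generated homotopy groups.
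\end{proof}

\section{Transfer Maps for the Motivic Filtration}\label{sec:transfer}

\begin{definition}
A filtered $\cA$-module is \emph{cellular} if it lies in the smallest class which contains $\cA\sh k[2k-1]$ for all $k\ge0$ and is closed under colimits and extensions. A filtered spectrum $N$ is \emph{truncated} if $\gr^iN=0$ for $i<0$ and $\gr^iN\in\Sp_{\le2i}$ for $i\ge0$.
\end{definition}

Cellular modules are closed under $[1]$ and under $\sh1[2]$. All the motivic filtrations above are truncated.

\begin{lemma}\label{lem:cellular}
The $\cA$-modules $\cF(O_n)$ are cellular. So is $\cF(O/\hL)\otimes_{\hL}E\sh1[1]$ for every connective $\hL$-module $E$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cells}(2) and the bar filtration of the $\T_1$-module $\T_n$, the module $\cF(O_n)$ is built from copies of $\cA\sh k[2k]$ and $\cA\sh{k+1}[2k+1]$ with $k\ge0$. By Lemma~\ref{lem:cells}(1), the module $\cF(O/\hL)\sh1[1]$ is built from the $\cA\sh{k+1}[2k+1]$. Finally, connective $\hL$-modules are generated by $\hL$ under colimits.
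\end{proof}

\begin{proposition}\label{prop:lift}
Let $P$ be a cellular $\cA$-module and $N$ a truncated $\cA$-module. Then
\[\Map_\cA(P,N)\longrightarrow\Map_{\THH(O)}(|P|,|N|)\]
is an equivalence of spaces. If $P$ and $N$ are $\cA$-modules in $\CycSyn$, the same holds for the spaces of module maps in $\CycSyn$ and in $\CycSp$.
\end{proposition}
\begin{proof}
Let $cN$ be the constant filtration on $|N|$. It is the tensor product of $N$ with the constant filtration on $\bS^\triv$, so $N\to cN$ respects all the structure. Maps $P\to cN$ are the same as maps $|P|\to|N|$. Let $Q$ be the cofibre of $N\to cN$. In each case, it suffices to show that the spectrum of maps from $P$ to $Q$ lies in $\Sp_{\le-1}$.

Say that a filtered spectrum has \emph{bound} $b$ if its $i$th stage lies in $\Sp_{\le2i+b}$ for every $i$. We have $F^iQ=0$ for $i\le0$, and $F^iQ=F^0N/F^iN$ for $i>0$. So $Q$ has bound $-2$. For any $\cA$-module $Q'$ of bound $b$,
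\begin{equation}\label{eq:estimate}
\map_\cA(P,Q')\in\Sp_{\le b+1}.
\end{equation}
Indeed, for $P=\cA\sh k[2k-1]$ this spectrum is $F^kQ'[1-2k]$, and $\Sp_{\le b+1}$ is closed under limits and extensions. Taking $Q'=Q$ proves the first statement.

If $P$ and $Q'$ have compatible circle actions, then \eqref{eq:estimate} also holds for the spectrum $\map^{\T}_\cA(P,Q')$ of equivariant maps. To see this, tensor the bar filtration of $\bS_\ev$ with $P$. This filters $P$ by the induced modules $\T_\ev\otimes P\sh k[2k]$. Equivariant maps out of such a module are the same as nonequivariant maps out of $P\sh k[2k]$, which is cellular.

Next apply \eqref{eq:layers} to $Q$. The four summands displayed there have bounds $-2$, $-3$, $-2$ and $-1$. Hence $Q^{hC_{p,\ev}}$ has bound $-1$. Only finitely many layers contribute to each stage of $Q_{hC_{p,\ev}}$, so it has bound $-2$. The cofibre $Q^{tC_{p,\ev}}$ therefore has bound $-1$.

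By the formula for mapping spectra in a lax equaliser \cite[Proposition II.1.5]{NS}, the spectrum of module maps $P\to Q$ in $\CycSyn$ is the fibre of a map
\[\map^\T_\cA(P,Q)\longrightarrow\map^\T_\cA(P,Q^{tC_{p,\ev}}),\]
where $\cA$ acts on the Tate construction through its Frobenius. The source lies in $\Sp_{\le-1}$ and the target in $\Sp_{\le0}$. So the fibre lies in $\Sp_{\le-1}$.
\end{proof}

Spaces of $\Gamma$-equivariant maps, and of maps of towers, are limits of mapping spaces. The proposition therefore applies to them as well.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The module $\cF(O_{n+1})$ is cellular and $\cF(O_n)$ is truncated, so Proposition~\ref{prop:lift} applies.
\end{proof}

For quasi-syntomic $X$ over $O$, define $\tr\colon\cF(X_{n+1})\to\cF(X_n)$ by applying $\cF(X)\otimes_\cA-$ and using Corollary~\ref{cor:kunneth}. It lifts the usual transfer, since that commutes with base change. By the same corollary, any system of $\cF(X)$-linear lifts compatible with base change is extended from $X=\Spf O$, where the lift is unique. So our tower is the one considered in \cite{Sin}.

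\section{Transfers in the Cyclotomic Tower}\label{sec:tower}

\subsection{Preliminary Calculation}

The following is the only calculation of a transfer that we need.

\begin{proposition}\label{prop:graded}
Let $L=\varprojlim_nH_n$ be the limit along transfers, formed in $\cG$.
\begin{enumerate}
\item There is an equivalence $L\simeq\Lambda_\infty(1)[1]$ of $H_1$-modules in $\cG$.
\item Restrict $L\to H_n$ to the weights in $G_n$ to get a map of towers $\Lambda_n(1)[1]\to H_n$, where the transition maps on the left are the projections. Let $U_n$ be its cofibre. Then $\varprojlim_nB\otimes_{H_1}U_n=0$ for every connective ungraded $H_1$-module $B$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $a\in G_n$, the $\Z_p$-homology of $(H_n)_a\simeq\bS[BG_n]$ is free on $q^a$ in degree $0$ and $q^ae_n$ in degree $1$. Here $e_n$ is the class of the loop $p^{1-n}\in G_n$. The ring map $H_n\to H_{n+1}$ sends $e_n$ to $pe_{n+1}$. The transfer is $H_n$-linear and $\tr(1)=p$, so
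\[\tr(q^a)=p\,q^a,\qquad p\,\tr(q^ae_{n+1})=\tr(q^ae_n)=p\,q^ae_n.\]
The homology is torsion-free, so $\tr(q^ae_{n+1})=q^ae_n$. On mod $p$ homology in weight $a\in G_n$, the transfer is thus zero in degree $0$ and bijective in degree $1$. In the other weights its target is zero.

By Lemma~\ref{lem:limits}, the limit $L$ is computed weight by weight and commutes with $\F_p\otimes-$. Hence $\F_p\otimes L_a$ is concentrated in degree $1$, and
\begin{equation}\label{eq:homology}
\pi_1(\F_p\otimes L_a)\xrightarrow{\ \cong\ }\pi_1(\F_p\otimes(H_n)_a)\qquad\text{whenever }a\in G_n.
\end{equation}

(1) The composite
\[L_0\longrightarrow(H_1)_0=\bS[BG_1]^\triv\longrightarrow(\Sigma^\infty BG_1)^\triv=\bS(1)[1]\]
is a $\Gamma$-equivariant map of bounded below cyclotomic spectra. By \eqref{eq:homology} it is an isomorphism on mod $p$ homology, so it is an equivalence.

For each $n$, the formula $L=\varprojlim_{m\ge n}H_m$ makes $L$ an $H_n$-module in $\cG$, compatibly with restriction of scalars. So $L$ is a module over $\colim_nH_n=H_\infty\simeq\Lambda_\infty$. The inclusion of weight zero then extends to a map $\Lambda_\infty\otimes L_0\to L$ of $\Lambda_\infty$-modules in $\cG$. In weight $a$ it is multiplication by the unit $q^a$, so it is an equivalence.

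(2) By \eqref{eq:homology}, the spectrum $\F_p\otimes U_n$ is discrete and equal to $\pi_0(\F_p\otimes H_n)$, and the transition maps are zero on $\pi_0$. A map of discrete modules over a connective ring is determined by its effect on $\pi_0$. So the transition maps are null as maps of $\F_p\otimes H_1$-modules, and they remain null after applying $B\otimes_{H_1}-$. Lemma~\ref{lem:limits} now gives $\F_p\otimes\varprojlim_nB\otimes_{H_1}U_n=0$. The limit is bounded below and $p$-complete, so it vanishes.
\end{proof}

\subsection{The Case of a Point}

To pass from the graded limit to the ordinary one, we use a completed sum over the weights.

\begin{construction}\label{cons:sum}
For a connective $H_1$-module $E$ in $\cG$, put
\[
\Pi_m(E)=\THH(O)\otimes_{H_1}\bigoplus_{a\in G_m}E_a,\qquad\Pi(E)=\varprojlim_m\Pi_m(E).
\]
The transition maps discard the weights outside $G_m$. They are well defined because $H_1$ has weights in $G_1$, and they are $S^1\times\Gamma$-equivariant. Since $pa\in G_m$ if and only if $a\in G_{m+1}$, the Frobenius maps of $E$ and $\THH(O)$ give a map of towers
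\[\Pi_{m+1}(E)\longrightarrow\Pi_m(E)^{tC_p}.\]
By Lemma~\ref{lem:limits}, its limit is a map $\Pi(E)\to\Pi(E)^{tC_p}$. This makes $\Pi$ a functor to $\Gamma$-equivariant cyclotomic $\THH(O)$-modules.
\end{construction}

For $E=H_n$ the tower is constant from $m=n$ on. So $\Pi(H_n)=\THH(O_n)$ by \eqref{eq:basechange}, with its usual cyclotomic structure, Galois action and transfers.

For $E=\Lambda_\infty$ we have $\Pi_m(E)=K\otimes_{\hL}\hL_m$. The Frobenius is induced by that of $K$ and by the maps $\hL_{m+1}\to\hL_m$, $q^a\mapsto q^{pa}$. These are the maps which define the Frobenius of $M$. So the canonical map $K\otimes_{\hL}M\to\Pi(\Lambda_\infty)$ is a map of $\Gamma$-equivariant cyclotomic $\THH(O)$-modules.

Applying $\Pi$ to Proposition~\ref{prop:graded}(1), we obtain maps of such modules
\begin{equation}\label{eq:cone}
K\otimes_{\hL}M(1)[1]\longrightarrow\Pi(L)\longrightarrow\THH(O_n),
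\end{equation}
which form a cone over the tower of transfers. Now put
\[
\cW=\cF(O/\hL)\otimes_{\bS_\ev\pser^\Tate}F^{\ge*}\MIw(1)\sh1[1].
\]
By \eqref{eq:MIw} this is $\cF(O/\hL)\otimes_{\hL}M(1)\sh1[1]$, so $|\cW|$ is the source of \eqref{eq:cone}. The $\hL$-module $M$ is a countable product of copies of $\hL$ and hence connective. So $\cW$ is cellular by Lemma~\ref{lem:cellular}. By Proposition~\ref{prop:lift}, the cone \eqref{eq:cone} lifts uniquely to a cone
\begin{equation}\label{eq:filteredcone}
\cW\longrightarrow(\cF(O_n))_n
\end{equation}
of $\Gamma$-equivariant $\cA$-modules in $\CycSyn$.

\subsection{General Case}

Tensoring \eqref{eq:filteredcone} with a tame $\cA$-module $P$ in $\CycSyn$ gives a $\Gamma$-equivariant map
\[\theta_P\colon P\otimes_\cA\cW\longrightarrow\varprojlim_nP\otimes_\cA\cF(O_n)\]
in $\CycSyn$, natural in $P$. For $P=\cF(X)$ it is $\cF(X)$-linear. By Corollary~\ref{cor:kunneth}, its source and target are then the two sides of Theorem~\ref{thm:main}. To prove that it is an equivalence, we may forget the circle action, the Frobenius and $\Gamma$.

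Let $\cW_n=\cF(O/\hL)\otimes_{\hL}\hL_n(1)\sh1[1]$, a tower of cellular modules under the projections. By construction, the cone \eqref{eq:cone} factors through the map of towers
\[|\cW_n|=\Pi_n(L)\longrightarrow\Pi_n(H_n)=\THH(O_n).\]
This is the base change to $\THH(O)$ of the map in Proposition~\ref{prop:graded}(2). By the first part of Proposition~\ref{prop:lift}, it lifts to a map of towers $\cW_n\to\cF(O_n)$ through which \eqref{eq:filteredcone} factors. So $\theta_{\cF(X)}$ is a composite
\[
\cF(X)\otimes_\cA\cW\xrightarrow{\ \alpha\ }\varprojlim_n\cF(X)\otimes_\cA\cW_n\xrightarrow{\ \beta\ }\varprojlim_n\cF(X_n).
\]

\begin{proposition}\label{prop:beta}
The map $\beta$ is an equivalence for every quasi-syntomic formal scheme $X$ over $O$.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:kunneth}, $\cF(X)\otimes_\cA\cW_n$ is a finite sum of copies of $\cF(X/\hL)\sh1[1]$. So both sides are quasi-syntomic sheaves, and we may take $X=\Spf R$ with $R$ QRSP. Let $N_n$ be the cofibre of $\cF(R)\otimes_\cA\cW_n\to\cF(R_n)$, and let $N=\varprojlim_nN_n$. For $i\le0$, Proposition~\ref{prop:graded}(2) gives
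\[F^iN=\varprojlim_n\THH(R)\otimes_{H_1}U_n=0.\]
For $i>0$ we bound $F^iN$ from both sides.

The module $N_n$ is the base change of a cellular module, so it is built by colimits and extensions from the modules $\cF(R)\sh k[2k-1]$. Since $\cF(R)=\tau_{\ge2*}\THH(R)$, it follows that $F^iN_n\in\Sp_{\ge2i-1}$. Hence $F^iN\in\Sp_{\ge2i-2}$.

On the other hand, the quotient $F^0/F^i$ lies in $\Sp_{\le2i-2}$ for $\cF(R_n)$, and in $\Sp_{\le2i-3}$ for $\cF(R/\hL)\sh1[1]$. So it lies in $\Sp_{\le2i-2}$ for each $N_n$, and therefore for $N$. As $F^0N=0$, we get $F^iN\simeq(F^0N/F^iN)[-1]\in\Sp_{\le2i-3}$. Thus $F^iN=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The source and target of $\alpha$ are tame. On $\gr^{i+1}$ it is, up to suspension, the canonical map
\[
\gr^i\cF(X/\hL)\otimes_{\hL}\varprojlim_n\hL_n\longrightarrow\varprojlim_n\bigl(\gr^i\cF(X/\hL)\otimes_{\hL}\hL_n\bigr).
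\]
This is an equivalence by Lemmas~\ref{lem:limits} and~\ref{lem:finite}. With Proposition~\ref{prop:beta}, this shows that $\theta_{\cF(X)}$ is an equivalence. It is $\Gamma$-equivariant, $\cF(X)$-linear and a map in $\CycSyn$ by construction. Contravariant functoriality is the naturality of $\theta_P$ in $P$.

It remains to treat the covariant maps in the statement, whose definitions we recall. A regular closed immersion $f\colon Z\to X$ of codimension $c$ has a Gysin map $f_*\colon\cF(Z)\sh c\to\cF(X)$ \cite[Construction 3.1]{Tan}. If $f$ is finite locally free and regular, its transfer $f_*$ has $c=0$. It is defined by embedding $Z$ in a projective bundle over $X$, applying the Gysin map, and taking the top coefficient in the projective bundle formula. Gysin maps and these coefficient maps are linear over the cohomology of the target, commute with flat base change, and commute with maps of oriented theories such as $\cF\to\cF(-/\hL)$. So $f_*$ has these three properties in both cases, and we use nothing else about it.

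Let $f_n\colon Z_n\to X_n$ be the base change of $f$. The map $(f_n)_*$ is $\cF(O_n)$-linear, and its restriction to $\cF(Z)\sh c$ is $f_*$ followed by $\cF(X)\to\cF(X_n)$. By Corollary~\ref{cor:kunneth} it is therefore $f_*\otimes_\cA\cF(O_n)$. In the same way, the push-forward on $\cF(-/\hL)$ is $f_*\otimes_\cA\cF(O/\hL)$. The required compatibility is thus the naturality square of $\theta_P$ for the $\cA$-linear map $f_*\colon\cF(Z)\sh c\to\cF(X)$.
\end{proof}

\end{document}
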